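\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\textup{d}}
\newcommand{\ii}{\textup{i}}
\newcommand{\la}{\lambda}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Linearization of the mixed problem for the MB equations]{A short proof of the complete linearization of the mixed problem for the Maxwell--Bloch equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maxwell--Bloch (MB) equations were integrated on the whole line by Ablowitz, Kaup and Newell. Kotlyarov showed that the mixed problem for them, in an attenuator or an amplifier of length $L\le\infty$, is linearized by a matrix Riemann--Hilbert (RH) problem. His proof combines four auxiliary matrix solutions, two of which are obtained from transformation operators. We derive the theorem from one Volterra equation. Through each point of the domain we draw a staircase joining the two ends of the boundary. Along it the two Lax equations merge into one Zakharov--Shabat system with a perturbation of order $1/z$, and the Jost vectors of this system solve the RH problem. The argument also determines the directions in which the normalization and the reconstruction formula hold. As a by-product we obtain a uniquely solvable RH problem with no restrictions on the zeros of the spectral functions.
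\end{abstract}
\maketitle

\section{Introduction}

A light pulse with envelope $\cE(t,x)$ interacts with a medium of two-level atoms according to the Maxwell--Bloch (MB) equations
\begin{align}
\cE_t+\cE_x&=\int_{\bR}\rho(t,x,s)n(s)\,\dd s,\label{MB1}\\
\rho_t+2\ii\la\rho=\cN\cE,&\qquad
\cN_t=-\tfrac12(\cE^*\rho+\cE\rho^*).\label{MB2}
\end{align}
Atoms with detuning $\la\in\bR$ have polarization $\rho(t,x,\la)$ and real inversion $\cN(t,x,\la)$, with $\cN^2+|\rho|^2=1$. The line shape $n$ has integral $\pm1$. We have $n\le0$ in an attenuator and $n\ge0$ in an amplifier. The mixed problem is posed in
\[
\Pi=\{(t,x)\in\bR^2:\ t\ge0,\ 0\le x\le L\},\qquad 0<L\le\infty,
\]
with the data
\begin{equation}\label{data}
(\cE,\rho,\cN)\big|_{t=0}=(\cE_0,\rho_0,\cN_0),\qquad \cE\big|_{x=0}=\cE_{in}.
\end{equation}

Building on the work of Lamb \cite{L}, Ablowitz, Kaup and Newell \cite{AKN} found a Lax pair for this system; see also \cite{GZM}. Put
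\[
H=\frac12\begin{pmatrix}0&\cE\\-\cE^*&0\end{pmatrix},\qquad
F=\begin{pmatrix}\cN&\rho\\\rho^*&-\cN\end{pmatrix},\qquad
G(t,x,z)=\frac14\int_\bR\frac{F(t,x,s)n(s)}{s-z}\,\dd s .
\]
The pair consists of the Ablowitz--Kaup--Newell--Segur (AKNS) equations
\begin{equation}\label{Lax}
\psi_t=U\psi,\quad \psi_x=V\psi,\qquad U=-\ii z\sigma_3-H,\quad V=-U-\ii G,
\end{equation}
and \eqref{MB1}, \eqref{MB2} take the form
\begin{equation}\label{MBm}
H_t+H_x=\frac14\int_\bR[\sigma_3,F]\,n\,\dd s,\qquad F_t=[U|_{z=\la},F].
\end{equation}

Our goal is a short proof of the main theorem of Kotlyarov \cite[Theorem 4.1]{K}. It says that a solution of the mixed problem is recovered from a matrix Riemann--Hilbert (RH) problem, which is built from the data \eqref{data} by solving linear equations. It appears below as Theorem \ref{main}, with the same contour and jump matrices, for both signs of $n$ and all $L\le\infty$.

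We need little regularity. Fix $\alpha\in(0,1)$, and for a scalar or matrix function on $\bR$ let
\[
\|f\|=\sup_{s\in\bR,\ 0<|u|\le1}(1+|s|)^{1+\alpha}
\Big(|f(s)|+\frac{|f(s+u)-f(s)|}{|u|^\alpha}\Big).
\]
As in \cite{K}, a solution of the mixed problem is given. With $F_0=F|_{t=0}$, we assume throughout that
\begin{itemize}
\item[(A1)] $\cE\in C^1(\Pi)$, and $F$, $F_t$ are continuous on $\Pi\times\bR$;
\item[(A2)] $\cE_{in}\in W^{1,1}(0,\infty)$ and $\cE_0\in W^{1,1}(0,L)$;
\item[(A3)] $\|n\|<\infty$, and $\|(F_0(x,\cdot)-\sigma_3)n\|$ is bounded and integrable in $x\in(0,L)$.
\end{itemize}
In \cite{K} the solution is smooth, the data are smooth and rapidly decreasing, and $n$ is H\"older and rapidly decreasing. These conditions imply (A1)--(A3) for small $\alpha$. Here we read the bounds on $F_0$ as uniform in $\la$ up to a power of $1+|\la|$; uniformity in $\la$ is left implicit in \cite{K}. The Lorentzian line is covered as well.

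A formal solution of the Goursat problem was given earlier by Kiselev \cite{Kis}. The proof in \cite{K} follows Fokas's simultaneous spectral analysis \cite{F1}. It constructs four matrix solutions, each of one AKNS equation. Two come from transformation operators, whose existence is quoted, and two from separate Volterra equations. They are multiplied in pairs, and the asymptotics of the products are then worked out. Later papers on the sharp line and on periodic input keep this scheme \cite{FKM,KM,Fil}.

We use instead the relation $U+V=-\ii G=O(z^{-1})$. It says that for large $z$ a step forward in $t$ and a step backward in $x$ are governed by the same operator. On a path made of such steps, \eqref{Lax} is therefore one perturbed Zakharov--Shabat system \cite{ZS}, whose potential $H$ is continuous at the corners. One Volterra equation then replaces all four constructions, and one integration by parts formula gives both the normalization and the reconstruction of $\cE$. No transformation operators are needed, and no asymptotic expansion is differentiated.

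The ingredients have known sources. Integrating a Lax pair along paths that start at corners of the domain is due to Fokas \cite{F1,F2}. Our path parameter $t-x$ is the customary retarded time, cf.\ \cite{AKN,LM}, and the Volterra technique is classical \cite{FT}. What we add is the treatment of the whole path as one scattering problem.

We write $A[1]$, $A[2]$ for the columns of a matrix, $|A|$ for its operator norm and $A^*$ for its entrywise complex conjugate. Further, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $e_1,e_2$ is the standard basis, $z=\la+\ii\nu$, and $c$ denotes constants. For an open set $S$, the class $\cA(S)$ consists of the functions analytic in $S$ and continuous in its closure $\overline S\subset\bC$.

\section{Compatible solutions along a staircase}

Until Section 4 we work in $\overline{\bC_+}$, so that values at real $z$ are limits from above. Let
\[
\eta(z)=z-\frac14\int_\bR\frac{n(s)}{s-z}\,\dd s,\qquad
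\widehat G=\frac14\int_\bR\frac{(F-\sigma_3)n}{s-z}\,\dd s,\qquad
\theta=zt-x\eta(z).
\]
Then $V=\ii\eta\sigma_3+H-\ii\widehat G$. Split $\bC_+$ into
\[
\Omega^+=\{\Im\eta>0\},\qquad \gamma=\{\Im\eta=0\},\qquad D^+=\{\Im\eta<0\}.
\]
We have
\[
\Im\eta=\nu(1-P),\qquad P=\frac14\int_\bR\frac{n(s)\,\dd s}{(s-\la)^2+\nu^2}.
\]
In an attenuator $\Omega^+=\bC_+$. In an amplifier $P_\nu<0$ and $P<1/(4\nu^2)$. Hence $\gamma$ consists of analytic graphs in the strip $0<\nu<1/2$, with $\Omega^+$ above them and $D^+$ below.

The first two lemmas are standard: a Plemelj--Privalov estimate, and the integration of a zero curvature equation (cf.\ \cite[Lemma 2.1]{K} and \cite{S}). We prove them to show that (A1)--(A3) suffice.

\begin{lem}\label{cauchy}
The function $\omega(t,x)=\|(F(t,x,\cdot)-\sigma_3)n\|$ is locally bounded on $\Pi$. The matrix $\widehat G$ is continuous on $\Pi\times\overline{\bC_+}$, and
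\begin{equation}\label{Gest}
\Big|(z+\ii)\widehat G+\frac14\int_\bR(F-\sigma_3)n\,\dd s\Big|\le c\,\omega(t,x)(1+|z|)^{-\alpha/3}.
\end{equation}
Also $\eta\in\cA(\bC_+)$ and $\eta=z+O(z^{-1})$.
\end{lem}

\begin{proof}
Let $\Theta_t=U\Theta$, $\Theta|_{t=0}=I$. For real $z=\la$ the matrix $\Theta$ is unitary, so $|\Theta_\la|\le t$ by variation of constants. By \eqref{MBm},
\begin{equation}\label{Bloch}
F=\Theta F_0\Theta^{-1}.
\end{equation}
Thus $\|Fn\|\le(1+2t)\|F_0n\|$, and $\omega$ is locally bounded.

Now let $\|f\|\le1$ and $h(s)=(s+\ii)f(s)$. For $\nu>0$,
\begin{multline*}
(z+\ii)\int_\bR\frac{f\,\dd s}{s-z}+\int_\bR f\,\dd s=\int_\bR\frac{h\,\dd s}{s-z}\\
=2\ii h(\la)\arctan\frac1\nu+\int_{|u|<1}\frac{h(\la+u)-h(\la)}{u-\ii\nu}\,\dd u
+\int_{|u|>1}\frac{h(\la+u)}{u-\ii\nu}\,\dd u .
\end{multline*}
The first two terms are bounded by $c(1+|\la|)^{-\alpha}(1+\nu)^{-1}$. In the third put $A=1+|\la+u|$ and $B=|u-\ii\nu|$. Since $1+|z|\le A+B\le 2AB$, the integrand is bounded by
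\[
cA^{-\alpha}B^{-1}\le c(1+|z|)^{-\alpha/3}\big(A^{-1-\alpha/3}+B^{-1-\alpha/3}\big).
\]
So the sum is at most $c(1+|z|)^{-\alpha/3}$. By dominated convergence each term is continuous up to $\nu=0$, jointly with any parameters on which $f$ depends continuously. Apply this to multiples of $n$ and $(F-\sigma_3)n$.
\end{proof}

\begin{lem}\label{flat}
Both equations \eqref{Lax} have a common solution $\Psi(t,x,\cdot)\in\cA(\bC_+)$ on $\Pi$ with $\Psi(0,0,z)=I$ and $\det\Psi=1$.
\end{lem}

\begin{proof}
Solve the $x$-equation on $t=0$ from the value $I$ at the origin, and continue by the $t$-equation. The result lies in $\cA(\bC_+)$ by Lemma \ref{cauchy}, and has determinant $1$ because $U$, $V$ are traceless. For $\nu>0$ we may differentiate $G$ in $t$ under the integral sign, and \eqref{MBm} gives
\[
U_x-V_t+[U,V]=-H_x-H_t+\ii(G_t-[U,G])=-H_x-H_t+\frac14\int_\bR[\sigma_3,F]\,n\,\dd s=0 .
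\]
Therefore $\Psi_x-V\Psi$ solves the $t$-equation. It vanishes at $t=0$, hence everywhere. For real $z$, let $\nu\to0$ in the integrated $x$-equation.
\end{proof}

Thus the compatible vector solutions are exactly the vectors $\Psi\xi$ with $\xi$ independent of $t,x$. All our information about them comes from the next lemma.

\begin{lem}\label{jost}
Let $S\subset\bC_+$ be open and $-\infty\le\ell<\tau_0<\infty$. On $\ell<\tau\le\tau_0$ consider
\begin{equation}\label{model}
\mu'=\big(\diag(0,2\ii\kappa)+Q\big)\mu,\qquad \mu(\tau)\to e_1\quad(\tau\to\ell).
\end{equation}
Here $\kappa(\tau,z)$ and $Q(\tau,z)$ are measurable in $\tau$ and belong to $\cA(S)$ in $z$, with $\Im\kappa\ge0$, $|\kappa|\le c(1+|z|)$ and $|Q|\le m(\tau)$, $m\in L^1$.

\textup{(a)} There is exactly one solution, and $\mu(\tau,\cdot)\in\cA(S)$.

\textup{(b)} Suppose that, as $z\to\infty$ in $\overline S$, we have $\kappa-z\to0$ uniformly and $z(Q-Q_0)\to Q_1$ in $L^1$, where $Q_0(\tau)\in W^{1,1}$ is off-diagonal. Put $q=(Q_0)_{21}$ and $k(\tau,s)=\exp\big(2\ii\int_s^\tau\kappa\big)$. Then
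\[
\mu=e_1+O(z^{-1}),\qquad 2\ii z\mu_2(\tau)=-q(\tau)+k(\tau,\ell)q(\ell)+o(1).
\]
Terms containing $k(\tau,\ell)$ are omitted when $\ell=-\infty$.
\end{lem}

\begin{proof}
(a) Since $|k(\tau,s)|\le1$ for $s\le\tau$, problem \eqref{model} is equivalent to the following equation for a bounded $\mu$:
\[
\mu=e_1+\cK\mu,\qquad (\cK\mu)(\tau)=\int_\ell^\tau\diag\big(1,k(\tau,s)\big)Q(s)\mu(s)\,\dd s .
\]
The norm of $\cK^j$ in $L^\infty$ is at most $(\int m)^j/j!$. So $(1-\cK)^{-1}$ exists and is bounded uniformly in $z$. The series $\mu=\sum_j\cK^je_1$ converges uniformly, and its terms lie in $\cA(S)$.

(b) We have $2\ii zk=-k_s+2\ii(z-\kappa)k$. Hence, for $f\in W^{1,1}$,
\begin{equation}\label{parts}
2\ii z\int_\ell^\tau kf\,\dd s=-f(\tau)+k(\tau,\ell)f(\ell)+\int_\ell^\tau k\big(f'+2\ii(z-\kappa)f\big)\dd s .
\end{equation}
So $\int_\ell^\tau kf\,\dd s=O(z^{-1})$ uniformly in $\tau$. By density, this integral tends to zero for every $f\in L^1$.

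Both $Q_{11}$ and $Q_{21}-q$ are $O(z^{-1})$ in $L^1$. Taking $f=q$ we get $\cK e_1=O(z^{-1})$, and therefore $\mu-e_1=(1-\cK)^{-1}\cK e_1=O(z^{-1})$ uniformly in $\tau$. It follows that $\mu_1'=Q_{11}\mu_1+Q_{12}\mu_2\to0$ in $L^1$. Now use \eqref{parts} with $f=q\mu_1$ in the integral equation for $\mu_2$:
\begin{multline*}
2\ii z\mu_2(\tau)=-q(\tau)\mu_1(\tau)+k(\tau,\ell)q(\ell)\\
+\int_\ell^\tau k\Big[(q\mu_1)'+2\ii(z-\kappa)q\mu_1+2\ii z\big((Q-Q_0)\mu\big)_2\Big]\dd s .
\end{multline*}
The bracket converges in $L^1$ to the fixed function $q'+2\ii(Q_1)_{21}$, so the integral tends to zero.
\end{proof}

The \emph{staircase} through $(t_0,x_0)\in\Pi$ is the broken line
\[
(0,L)\to(0,x_0)\to(t_0,x_0)\to(t_0,0)\to(\infty,0).
\]
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(72,36)(-6,-4)
\put(0,0){\vector(1,0){62}}\put(0,0){\vector(0,1){30}}
\put(63,-1){$t$}\put(1.5,29){$x$}\put(-4,23){$L$}\put(-3,-3){$0$}
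\put(26,13){\circle*{1.6}}\put(28,14){$(t_0,x_0)$}
\put(8,15){$\kappa=z$}\put(28,5){$\kappa=\eta$}
\linethickness{0.6mm}
\put(0,13){\line(0,1){11}}\put(0,13){\line(1,0){26}}
\put(26,0){\line(0,1){13}}\put(26,0){\line(1,0){32}}
\end{picture}
\end{center}
Along it $\tau=t-x$ increases from $-L$ to $\infty$. The derivative $\dd/\dd\tau$ is $\partial_t$ on horizontal links and $-\partial_x$ on vertical links. A compatible solution therefore satisfies the single equation
\begin{equation}\label{ZS}
\psi'=(-\ii\kappa\sigma_3+Q)\psi,\qquad
(\kappa,Q)=\begin{cases}(z,\,-H)&\text{on horizontal links},\\
(\eta,\,-H+\ii\widehat G)&\text{on vertical links}.\end{cases}
\end{equation}
Note that $\theta'=\kappa$ on all links.

\begin{thm}\label{vectors}
There are unique compatible vector solutions $Z_1\in\cA(\Omega^+)$, $Z_2\in\cA(D^+)$ and $Y\in\cA(\bC_+)$ such that
\[
Z_1e^{\ii\theta}\to e_1,\quad Z_2e^{-\ii\theta}\to e_2\quad(t=0,\ x\to L),\qquad
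Ye^{-\ii\theta}\to e_2\quad(x=0,\ t\to\infty).
\]
Their values at $t=0$ are determined by the data \eqref{data} through linear equations. For fixed $(t,x)$, as $z\to\infty$ in $\overline{\Omega^+}$,
\begin{align}
Ye^{-\ii\theta}&=e_2+O(z^{-1}),& -4\ii z(Ye^{-\ii\theta})_1&=\cE+o(1),\label{Yas}\\
Z_1e^{\ii\theta}&=e_1+O(z^{-1}),& -4\ii z(Z_1e^{\ii\theta})_2&=\cE^*-\cE_0^*(L)e^{2\ii z(t+L-x)}+o(1).\label{Zas}
\end{align}
The term with $\cE_0^*(L)$ is absent if $L=\infty$.
\end{thm}

\begin{proof}
Each of the following substitutions turns \eqref{ZS} into the equation in \eqref{model}:
\[
\begin{array}{c|c|c|c}
\psi&\mu&\text{variable}&\text{coefficients}\\ \hline
Z_1&\psi e^{\ii\theta}&\tau&(\kappa,\ Q)\\
Z_2&\sigma_1\psi e^{-\ii\theta}&\tau&(-\kappa,\ \sigma_1Q\sigma_1)\\
Y&\sigma_1\psi e^{-\ii\theta}&-\tau&(\kappa,\ -\sigma_1Q\sigma_1)
\end{array}
\]
Outside a compact set every staircase runs along the axes. So (A1) and (A2) give $H\in W^{1,1}$ along it, while (A3) and Lemma \ref{cauchy} make $\omega$ integrable over its vertical links. By \eqref{Gest}, $Q$ has an integrable majorant and $z(Q+H)$ converges in $L^1$. Also $\kappa-z\to0$.

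First take the staircase through the origin, on which the coefficients involve only the data. We have $\kappa=\eta$ before the origin and $\kappa=z$ after it. Apply Lemma \ref{jost}(a) to the first part for $Z_1$ and $Z_2$, with $S=\Omega^+$ and $S=D^+$ respectively. Apply it to the second part for $Y$, with $S=\bC_+$. This determines the three vectors at the origin, and multiplication by $\Psi$ extends them to $\Pi$. The factor $\Psi(0,x,z)$ depends only on the initial data.

Next take the staircase through $(t,x)$, and let $z\in\overline{\Omega^+}$. Then $\Im\kappa\ge0$ on every link. This staircase has the same ends as the first one. Hence $Z_1$ on the part before $(t,x)$, and $Y$ on the part after it, again give solutions of \eqref{model}. Lemma \ref{jost}(b) applies to $Y$ with $q=\cE/2$ and $\ell=-\infty$. It applies to $Z_1$ with $q=\cE^*/2$ and $\ell=-L$; for finite $L$,
\[
k(\tau,\ell)=e^{2\ii(zt+(L-x)\eta)}=e^{2\ii z(t+L-x)}+o(1).
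\]
This proves \eqref{Yas} and \eqref{Zas}. (At the point $(0,L)$ itself \eqref{Zas} is trivial.)
\end{proof}

\section{Spectral functions}

Since $\det\Psi=1$, the determinants
\[
a=\det(Z_1,Y)\in\cA(\Omega^+),\qquad b=\det(Y,Z_2)\in\cA(D^+)
\]
do not depend on $t,x$, and so they are determined by the data. By \eqref{Yas} and \eqref{Zas},
\begin{equation}\label{aas}
a(z)=1+O(z^{-1}).
\end{equation}
On $\gamma$ all three vectors are defined, and the limit $t=0$, $x\to L$ shows that $\det(Z_1,Z_2)=1$. Cramer's rule gives
\begin{equation}\label{scat}
Y=bZ_1+aZ_2,\qquad z\in\gamma .
\end{equation}

The RH problems of \cite{K} involve division by $a$, by $b$, and by $\dot a=\dd a/\dd z$ at the zeros of $a$. Their formulation thus presupposes the condition
\begin{itemize}
\item[(B)] $a\ne0$ on $\partial\Omega^+$, the zeros of $a$ in $\Omega^+$ are simple, and $b\neq0$ in $\overline{D^+}$.
\end{itemize}
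We assume (B) until Section 5. For the amplifier, \cite{K} also excludes the zeros of $a$, which we need not do. By \eqref{aas} there are finitely many zeros $z_1,\dots,z_p$. Since $Z_1\ne0$, there are constants $\gamma_j$, which can be computed at the origin, such that
\begin{equation}\label{norming}
Y(t,x,z_j)=\gamma_jZ_1(t,x,z_j).
\end{equation}
Put $m_j=\gamma_j/\dot a(z_j)$, and define the unimodular matrix
\begin{equation}\label{Phi}
\Phi=(Z_1,\ Y/a)\quad\text{in }\Omega^+,\qquad \Phi=(Y/b,\ Z_2)\quad\text{in }D^+ .
\end{equation}
Boundary values at a real point $\la$ are taken from $D^+$ if $\la\in\bR_D:=\bR\cap\overline{D^+}$, and from $\Omega^+$ otherwise. Let
\begin{equation}\label{Kpm}
K^+(x,\la)=\Phi(0,x,\la+\ii0),\qquad K^-=\sigma_2(K^+)^*\sigma_2 .
\end{equation}
By Theorem \ref{vectors} these matrices are determined by the data.

They agree with the matrices of \cite{K}. That paper takes a unimodular Jost matrix $w^+$ of the $x$-equation at $t=0$ and writes $Y(0,x,\la)=b^+w^+[1]+a^+w^+[2]$. By uniqueness, $w^+[1]=Z_1|_{t=0}$ off $\bR_D$ and $w^+[2]=Z_2|_{t=0}$ on $\bR_D$. Hence
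\[
K^+=w^+\begin{pmatrix}1&b^+/a^+\\0&1\end{pmatrix}\ \text{off }\bR_D,\qquad
K^+=w^+\begin{pmatrix}1&0\\a^+/b^+&1\end{pmatrix}\ \text{on }\bR_D,
\]
and these are called $K^+$ and $K_0^+$ in \cite{K}.

\section{The matrix Riemann--Hilbert problem}

Let $\Omega^-$, $D^-$, $\gamma^*$ be the mirror images of $\Omega^+$, $D^+$, $\gamma$ in the real axis. Boundary values from below are taken by the mirror image of the rule above. Put $\Omega=\Omega^+\cup\Omega^-$ and $\Sigma=\bR\cup\gamma\cup\gamma^*$. The plus side of $\bR$ is the upper one. The plus side of $\gamma\cup\gamma^*$ is $\Omega$, which corresponds to the clockwise orientation. Define
\begin{equation}\label{J}
J(t,x,z)=e^{-\ii\theta_+\sigma_3}J_0\,e^{\ii\theta_-\sigma_3},\qquad
J_0=\begin{cases}
(K^+(x,z))^{-1}K^-(x,z),&z\in\bR,\\[1mm]
\begin{pmatrix}0&-b/a\\a/b&1\end{pmatrix},&z\in\gamma,\\[3mm]
\sigma_2J_0(z^*)^*\sigma_2,&z\in\gamma^*,
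\end{cases}
\end{equation}
where $\theta_\pm$ are the boundary values of $\theta$. Clearly $\det J=1$. The problem is to find a $2\times2$ matrix $M(t,x,z)$ with the following properties.
{\it
\begin{itemize}
\item[RH1.] $M$ is analytic off $\Sigma$, except for simple poles of $M[2]$ at the $z_j$ and of $M[1]$ at the $z_j^*$. It is continuous up to $\Sigma$ from each of $\Omega^\pm$, $D^\pm$.
\item[RH2.] $\res_{z=z_j}M[2]=m_je^{-2\ii\theta(z_j)}M[1](z_j)$.
\item[RH3.] $\res_{z=z_j^*}M[1]=-m_j^*e^{2\ii\theta(z_j^*)}M[2](z_j^*)$.
\item[RH4.] $M_-=M_+J$ on $\Sigma$.
\item[RH5.] $M=I+O(z^{-1})$ as $z\to\infty$ in $\Omega$, uniformly up to the boundary.
\end{itemize}}
For an attenuator $\Sigma=\bR$, and this is the problem RH1--RH5 of \cite{K}. For an amplifier with $p=0$ it is the problem RRH1--RRH3 of \cite{K}.

\begin{thm}[Kotlyarov]\label{main}
Let $\cE,\rho,\cN$ solve the mixed problem \eqref{MB1}--\eqref{data} in an attenuator or an amplifier of length $L\le\infty$, and assume \textup{(A1)--(A3)} and \textup{(B)}. Then for each $(t,x)\in\Pi$ the problem \textup{RH1--RH5} has a solution $M$ with $\det M=1$ and
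\begin{equation}\label{rec}
\cE(t,x)=-\lim_{z\to\infty}4\ii zM_{12}(t,x,z).
\end{equation}
The limit holds throughout $\Omega$ if $L=\infty$ or $\cE_0(L)=0$. Otherwise it holds in $\Omega^+$ and, for $(t,x)\neq(0,L)$, as $\Im z\to-\infty$. The functions $\rho$, $\cN$ are obtained from the linear equations \eqref{MB2}, whose solution is
\begin{equation}\label{recF}
F=\Theta F_0\Theta^{-1},\qquad \Theta=M_+(t,x,\la)e^{-\ii\theta_+\sigma_3}(K^+(x,\la))^{-1}.
\end{equation}
\end{thm}

\begin{proof}
Extend \eqref{Phi} to $\bC_-$ by $\Phi(z)=\sigma_2\Phi(z^*)^*\sigma_2$, and put
\[
M=\Phi\,e^{\ii\theta\sigma_3}.
\]
The matrices $U$ and $e^{\ii\theta\sigma_3}$ have the same symmetry. So $\Phi$ solves the $t$-equation in both half-planes, and $M(z)=\sigma_2M(z^*)^*\sigma_2$. Moreover $\det M=1$.

Theorem \ref{vectors} and (B) give RH1. Relation \eqref{norming} gives RH2, and RH3 is its mirror image. On $\bR$ the matrices $\Phi_\pm$ solve the same $t$-equation, so $\Phi_+^{-1}\Phi_-$ equals its value $(K^+)^{-1}K^-$ at $t=0$. On $\gamma$, by \eqref{scat},
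\[
(Z_1,\ Y/a)\begin{pmatrix}0&-b/a\\a/b&1\end{pmatrix}=(Y/b,\ Z_2).
\]
The jump on $\gamma^*$ follows by symmetry, and RH4 is proved.

In $\Omega^+$ we have $M=(Z_1e^{\ii\theta},\,Ye^{-\ii\theta}/a)$. There RH5 and \eqref{rec} follow from \eqref{Yas}, \eqref{Zas} and \eqref{aas}. By symmetry RH5 holds in $\Omega^-$ as well. Since $M_{12}(z)=-M_{21}(z^*)^*$, formula \eqref{Zas} gives
\begin{equation}\label{lower}
-4\ii zM_{12}=\cE(t,x)-\cE_0(L)e^{-2\ii z(t+L-x)}+o(1),\qquad z\to\infty\ \text{in }\Omega^-,
\end{equation}
without the middle term if $L=\infty$. This proves the remaining cases of \eqref{rec}. Finally, $\Phi_+(K^+)^{-1}$ solves the $t$-equation and equals $I$ at $t=0$, so \eqref{recF} is \eqref{Bloch}.
\end{proof}

Our wording differs from that of the arXiv text of \cite{K} in three places, and each change is forced.
\begin{enumerate}
\item The sign and the exponent in RH3 are dictated by RH2 and the symmetry. They are misprinted there.
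\item The normalization is stated there without the restriction to $\Omega$. If $D^+$ is empty or bounded, there is no difference. If $D^+$ is unbounded, so is $\gamma$, and no matrix can satisfy the unrestricted condition. Indeed, $M_\pm\to I$ along $\gamma$ would give $J\to I$, whereas $J_{11}=0$ on $\gamma$.
\item No direction is specified there for the limit \eqref{rec}. By \eqref{lower}, the limit does not exist along horizontal lines in $\Omega^-$ when $\cE_0(L)\ne0$ and $t+L-x>0$.
\end{enumerate}

\section{Uniqueness and a more general Riemann--Hilbert problem}

This section supplements Theorem \ref{main} and is not used in its proof. We remove condition (B) by Zhou's device of cutting out the region where zeros may lie \cite{Z}. As in \cite{BM}, we fill that region with a fundamental solution. A disc serves this purpose in \cite[Section 5]{K} and \cite{BPZ}. We use a strip, because $D^+$ may be unbounded.

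By \eqref{aas} there is $R>1/2$ such that $a\ne0$ for $\nu\ge R$. Put
\[
\widetilde\Phi=(Z_1,\ Y/a)\quad(\nu>R),\qquad \widetilde\Phi=\Psi\quad(0<\nu<R),\qquad
\widetilde\Phi(z)=\sigma_2\widetilde\Phi(z^*)^*\sigma_2\quad(\nu<0).
\]
Let $\widetilde\Sigma$ consist of the lines $\nu=0,\pm R$, with the plus side above. Define $\widetilde J$ by the first formula in \eqref{J}, with $J_0$ replaced by $\widetilde\Phi_+^{-1}\widetilde\Phi_-|_{t=0}$. This matrix is again determined by the data.

\begin{thm}
Assume \textup{(A1)--(A3)} and fix $(t,x)\in\Pi$.

\textup{(a)} Exactly one matrix $\widetilde M$ is analytic and bounded off $\widetilde\Sigma$, is continuous up to $\widetilde\Sigma$ from each side, satisfies $\widetilde M_-=\widetilde M_+\widetilde J$, and tends to $I$ as $z\to+\ii\infty$. For this matrix $\cE=-\lim_{z\to+\ii\infty}4\ii z\widetilde M_{12}$.

\textup{(b)} For an attenuator satisfying \textup{(B)}, the solution of \textup{RH1--RH5} is unique.
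\end{thm}

\begin{proof}
(a) Take $\widetilde M=\widetilde\Phi e^{\ii\theta\sigma_3}$. In the strip $0\le\nu\le R$, the function $\Im\theta$ and the Hermitian parts of $U$, $V$ are bounded in $z$, locally uniformly in $(t,x)$. Gronwall's inequality for $|\Psi\xi|^2$ shows that $\widetilde M$ is bounded there. The other properties follow as in Theorem \ref{main}, and $\det\widetilde M=1$. If $X$ is another solution, then $X\widetilde M^{-1}$ has no jumps and is bounded. By the theorems of Morera and Liouville it equals $I$.

(b) Let $X$ be another solution. By RH2, both $X$ and $M$ become analytic at $z_j$ after right multiplication by
\[
\begin{pmatrix}1&-m_je^{-2\ii\theta(z_j)}/(z-z_j)\\0&1\end{pmatrix}.
\]
Since $\det M=1$, the matrix $XM^{-1}$ is analytic at $z_j$, and likewise at $z_j^*$. It has no jump on $\bR$ and tends to $I$, so it equals $I$.
\end{proof}

\section{Conclusions}

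Along a staircase the Lax pair of the MB equations is a single Zakharov--Shabat system up to terms of order $1/z$. Lemma \ref{jost} therefore supplies the analyticity, the normalization and the reconstruction formula at once, and the jump and residue conditions reduce to linear algebra. This proves Kotlyarov's linearization of the mixed problem for the attenuator and the amplifier together. The separate results of \cite[Section 5]{K}, which generate solutions from general contours and jump matrices, are neither used nor reproved here.

\end{document}
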